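# Nonlinear instability of incoherence in the Kuramoto model with a bi-harmonic coupling function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider phase oscillators with distributed frequencies, coupled through two attracting harmonics. Komarov and Pikovsky found a domain of couplings, between a line $L_2$ and the linear threshold, where incoherence is linearly stable but decays in simulations of finite ensembles. We prove that throughout this domain it is nonlinearly unstable already in the thermodynamic limit: there is a solution that leaves it at $t=-\infty$, with order parameters growing like $1/|t|$. The least relative entropy needed to reach macroscopic order within time $T$ is of order $1/T$. For $N$ oscillators the probability of this event is $\exp[-\Theta(N/T)]$, for $T$ up to a power of $N$. We also obtain $L_2$ in closed form.

*Keywords:* Kuramoto model; bi-harmonic coupling; self-similar solutions; metastability

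## 1. Introduction

Large populations of weakly interacting oscillators are commonly described by phase equations with global coupling [1]. A basic question is whether such a population can synchronize when it starts from disorder. For sine coupling and Gaussian frequencies, linear stability of the incoherent state decides this question.

A second harmonic changes the picture. Komarov and Pikovsky [2,3] constructed synchronous states below the linear threshold. Beyond a line $L_2$, on which a branch of these states has vanishing amplitude, they observed that incoherence decays although it is linearly stable. They attributed the decay to finite-size effects and left the dynamical meaning of $L_2$ open.

Here we prove an instability of the infinite system on the far side of $L_2$. Section 2 contains the model, earlier work and the results. Section 3 extends the self-consistent method from stationary to growing states, and Section 4 turns these states into exact solutions. Section 5 treats the lifetime of incoherence. The line $L_2$ is computed in the Appendix.

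## 2. The model and the main results

We study
$$\dot\theta_n=\omega_n+\frac1N\sum_{j=1}^N\big[\varepsilon\sin(\theta_j-\theta_n)+\gamma\sin2(\theta_j-\theta_n)\big].$$
Put $K_1=\varepsilon$ and $K_2=\gamma$. The finite system and its thermodynamic limit are both described by a probability measure $\mu_t$ on $\mathbb T\times\mathbb R$, transported by
$$\dot\theta=\omega+\sum_{l=1,2}\operatorname{Im}\big(f_l(t)e^{-il\theta}\big).\tag{1}$$
The field is self-consistent: $f_l=K_lZ_l$, where $Z_l=\int e^{il\theta}d\mu_t$.

The frequency density $g\in C^2$ is even and non-increasing on $[0,\infty)$, with $g,g',g''$ bounded and integrable. This includes the Gaussian and the Lorentzian. We write $g_0=g(0)$ and $\hat g(\tau)=\int ge^{i\omega\tau}d\omega$. The incoherent state $\mu_*=g\,d\omega\,d\theta/2\pi$ is linearly stable for $\varepsilon,\gamma<K_{\rm lin}=2/(\pi g_0)$. We measure perturbations by the relative entropy $H(\mu)=\int\log(d\mu/d\mu_*)\,d\mu$, which satisfies Pinsker's inequality $\|\mu-\mu_*\|_{L^1}^2\le2H$.

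The rigorous results known to us below the threshold all concern stability. Chiba [4] proved weak linear stability for bi-harmonic coupling. Fernandez, Gérard-Varet and Giacomin [5] proved nonlinear damping of perturbations that are small in a Sobolev norm, and noted that the method extends to finitely many harmonics. For $\gamma=0$ and Gaussian $g$, Dietert [6] bounded $\int|Z_1|^2dt$ by a Fourier norm of the initial perturbation, whatever its size. The lifetime $N^{0.7}$ reported in [3] is a numerical fit.

Related ideas occur in plasma physics: the nonlinear growth of phase-space holes [7], explosive self-similar solutions near marginal stability [8], and small undamped waves of low regularity [9].

To define $L_2$, take $a>0$, $b\ge0$ and $y(\theta)=a\sin\theta+b\sin2\theta$. This function attains its maximum $Y$ at a single point $\psi\in(\pi/4,\pi/2]$. For $|x|<Y$, let $\nu_x$ be the point mass at the root of $y=x$ in $(-\psi,\psi)$, called the main branch. For $|x|>Y$, let $\nu_x$ be the probability measure with density proportional to $1/|x-y|$. Set
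$$F_m^\infty(a,b)=\int_{\mathbb R}dx\int\cos m\theta\,d\nu_x .$$
The line $L_2$ of [3] is given by $\varepsilon g_0F_1^\infty=a$ and $\gamma g_0F_2^\infty=b$, with parameter $k=a/b$.

**Proposition 1.** *The ratios $F_1^\infty/a$ and $F_2^\infty/b$ are the elementary functions of $k$ given in (A.2). As $k$ increases from $0$ to $\infty$, the first decreases strictly from $\infty$ to $\pi/2$, and the second increases strictly from $\pi/2$ to $\pi$.*

So $L_2$ is the graph of a decreasing function $\gamma_2(\varepsilon)$ joining $(0,K_{\rm lin})$ to $(K_{\rm lin},K_{\rm lin}/2)$. Define
$$\mathcal D=\{0<\varepsilon<K_{\rm lin},\ \ \gamma_2(\varepsilon)<\gamma<K_{\rm lin}\}.$$
At $k=1$ the line passes through approximately $(0.39,0.74)K_{\rm lin}$. Hence $\mathcal D$ contains the point $(0.6,0.85)K_{\rm lin}$ at which lifetimes were measured in [3].

**Theorem 1.** *Let $(\varepsilon,\gamma)\in\mathcal D$. There are $A,B,t_0>0$, $\beta\in(0,1)$ and a solution $\mu_t$, $t\in\mathbb R$, with frequency marginal $g$, such that for $t\le-t_0$*
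$$\int_{-\infty}^t\Big(\Big|\varepsilon Z_1-\frac A{|s|}\Big|^2+\Big|\gamma Z_2-\frac B{|s|}\Big|^2\Big)ds\le|t|^{-1-2\beta},$$
$$H(\mu_t)=\frac{H_*}{|t|}\big(1+O(|t|^{-\beta})\big),\qquad H_*=\frac{A^2}\varepsilon+\frac{2B^2}\gamma .$$
*In particular, $\mu_*$ is nonlinearly unstable in $L^1$ and in relative entropy.*

This is consistent with [5], whose smallness condition involves derivatives in $\omega$. Our perturbation varies on the frequency scale $1/|t|$.

Let $\tau_\delta$ be the first time $t\ge0$ at which $\max(|Z_1|,|Z_2|)\ge\delta$.

**Theorem 2.** *Let $(\varepsilon,\gamma)\in\mathcal D$. For every sufficiently small $\delta>0$ there are $c,q,T_0,N_0>0$ with the following properties.*

*(a) For $T\ge T_0$, among initial measures with frequency marginal $g$,*
$$c/T\le\inf\{H(\mu_0):\tau_\delta\le T\}\le2H_*/T .$$

*(b) Let $N\ge N_0$ oscillators be drawn independently from $\mu_*$. For $T_0\le T\le N^q$,*
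$$e^{-2H_*N/T}\le\mathbb P(\tau_\delta\le T)\le e^{-cN/T}.$$
*The upper bound holds up to $T=c\sqrt N$.*

## 3. Self-consistent equations for growing states

### 3.1. Oscillators in a growing field

Prescribe the field $f^0(t)=(A,B)/|t|$ for $t<0$, with $A,B\ge0$. Now let $y=A\sin\theta+B\sin2\theta$. In the variable $x=\omega|t|$, Eq. (1) becomes
$$d\theta/dx=-1+y(\theta)/x .$$

Let $W=-A\cos\theta-\frac B2\cos2\theta$. For large $|x|$, the coordinate $\varphi=\theta+x+W(\theta)/x$ satisfies $d\varphi/dx=(y^2-W)/x^2$. The right side and its derivatives in $\varphi,A,B$ are integrable at infinity. Hence each $\alpha\in\mathbb T$ is the limit of $\theta+x$ along exactly one orbit $\Phi(x,\alpha)$, and $\alpha\mapsto\Phi$ is a diffeomorphism.

Inserting $\theta=\alpha-x+O(1/x)$ and integrating the oscillating terms by parts gives
$$\Phi=\alpha-x+\frac{\chi(\alpha-x)}x+O(x^{-2}),\qquad\chi=-W-\frac{A^2+B^2}2.\tag{2}$$
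For any $x_0>0$ this holds on $|x|\ge x_0$, locally uniformly in $(A,B)$, and it may be differentiated in $\alpha,A,B$.

Let $\mathsf E$ be the average over uniform $\alpha$, and put $p_m(x)=\mathsf Ee^{im\Phi}$. Then $p_m(-x)=\overline{p_m(x)}$. Since $\chi$ is even, $\operatorname{Re}p_m=O(x^{-2})$, and we can define
$$F_m(A,B)=\int_{\mathbb R}\operatorname{Re}p_m\,dx .$$
Because $|g-g_0|\le C\min(1,\omega^2)$, the order parameters produced by $f^0$ are
$$Z_m[f^0](t)=\int g(\omega)p_m(\omega|t|)\,d\omega=\frac{g_0F_m}{|t|}+O(t^{-2}).\tag{3}$$
To leading order, self-consistency therefore reads
$$\varepsilon g_0F_1(A,B)=A,\qquad\gamma g_0F_2(A,B)=B.\tag{4}$$

### 3.2. A bound on stretching

We shall also need fields $f=f^0+h$ with real $h\in L^1(-\infty,-t_0)$. Their orbits are $\theta_t=\Phi(\omega|t|,\alpha+\zeta_t)$, where
$$\dot\zeta_t=Q_t(\alpha+\zeta_t),\qquad\zeta_{-\infty}=0,\qquad Q_t=-\sum_lh_l(t)\frac{\sin l\Phi}{\partial_\alpha\Phi}.\tag{5}$$
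The Jacobian $J_t=\partial_\alpha\theta_t$ is positive and $\mathsf EJ_t=1$. If $\|h\|_{L^1}\le1$, then $J_t$ and $1/J_t$ are bounded on $|\omega t|\ge x_0$, by (2) and (5).

**Lemma 1.** *If $\|h\|_{L^1}$ is small enough, then for $s\le t$*
$$\mathsf E[J_t/J_s]\le C(1+|\omega t|^{-1/4}).$$
*The constants are locally uniform in $(A,B)\in[0,\infty)^2$.*

*Proof.* Fix a base point $(A_0,B_0)$, with corresponding function $y_0$. Let $\|h\|_{L^1}$ and the distance from $(A,B)$ to the base point be at most $\eta$. Put $s_0=-\eta/|\omega|$. For $s\le s_0$ we have $J_t/J_s\le CJ_t$, so we may assume $s>s_0$.

In the time $\vartheta=-\log|t|$ the equation is $d\theta/d\vartheta=-y_0(\theta)+e(\vartheta,\theta)$. After $s_0$, the integral of $\|e\|_{C^1}$ over any unit interval is $O(\eta)$. If $y_0=0$, Gronwall's inequality gives the claim.

Otherwise $y_0=\sin\theta\,(A_0+2B_0\cos\theta)$ changes sign at each of its zeros, so each zero is a source or a sink. Choose small disjoint neighbourhoods $U$ of the sources and $V$ of the sinks, with $y_0'\le1/8$ on $U$ and $y_0'\ge-1/8$ on $V$. Let $V_0\Subset V$ be a smaller union of arcs around the sinks.

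For some $\Sigma$, the unperturbed time-$\Sigma$ flow maps $\mathbb T\setminus U$ into a compact part of the interior of $V_0$. For small $\eta$ the perturbed flow still maps it into $V_0$, and orbits from $V_0$ stay in $V$ during this time. Thus each orbit lies in $U$ up to some time $\vartheta_1$, possibly the initial time, and lies in $V$ after $\vartheta_1+\Sigma$.

Now use $d\log J/d\vartheta=-y_0'+\partial_\theta e$. If $s$ comes after $\vartheta_1$, then $J_t/J_s\le C|\omega t|^{-1/4}$. If it comes before, then $1/J_s\le C|\omega t|^{-1/4}$. In both cases $J_t/J_s\le C|\omega t|^{-1/4}(1+J_t)$. Average over $\alpha$. ∎

By variation of constants, Lemma 1 bounds $\partial_Ap_m$ and $\partial_Bp_m$ by $C|x|^{-1/4}(1+|\log|x||)$ for $|x|\le1$. For $|x|\ge1$ their real parts are $O(x^{-2})$ by (2). So **$F_1$ and $F_2$ are $C^1$ on the closed quadrant.**

### 3.3. One-harmonic fields

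We claim that
$$F_1(A,0)=\frac{\pi A}2,\quad F_2(A,0)=0,\quad F_1(0,B)=0,\quad F_2(0,B)=\frac{\pi B}2.\tag{6}$$

Let $B=0$ and start from the uniform distribution at a finite time. The moments are then $p^m$, where $\dot p=i\omega p+\frac12f_1^0(1-p^2)$ [10]. For $\operatorname{Im}\omega\ge0$ the unit disc is invariant, so $p$ is bounded and analytic in the upper half-plane.

Let the starting time tend to $-\infty$. It follows that $p_1(x)$ is the boundary value of a bounded analytic function, and that $p_2=p_1^2$. By (2), $p_1=iA/(2x)+O(x^{-2})$. Hence $p_1^2$ and $p_1-iA/(2(x+i))$ belong to the Hardy space $H^1$ and have zero integral. This gives the first two identities.

For $A=0$ the density is $\pi$-periodic, and $p_2(x;0,B)=p_1(2x;2B,0)$. This gives the other two.

### 3.4. The limit of slow growth

The field $f^0$ changes little during one relaxation time when $A+B$ is large. In this limit the static functions reappear.

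**Lemma 2.** *Let $L_n\to\infty$ and $(a_n,b_n)\to(a,b)$, with $a_n,b_n\ge0$ and $a_n+b_n=1$. If $a>0$, then $F_m(L_na_n,L_nb_n)/L_n\to F_m^\infty(a,b)$. If $a=0$, then $\limsup F_2(L_na_n,L_nb_n)/L_n\le\pi/2$.*

*Proof.* By symmetry it suffices to consider $x>0$.

*Tails.* Let $\rho=1/J$ be the density of $\theta$ relative to the uniform measure, and let $j=(1-y/x)\rho$. Along orbits with $x>\max y$,
$$\frac{d\log j}{dx}=\frac y{x(x-y)},\qquad j\to1\ \text{ as }x\to\infty.\tag{7}$$
For $L=A+B\ge1$ and $x\ge2L$, the right side equals $-x^{-2}\,dW/dx+O(L^2/x^3)$. Therefore $\rho=1+y/x+O(L^2/x^2)$. Since $y$ is odd, $|\operatorname{Re}p_m(Lz)|\le C\min(1,z^{-2})$ uniformly in $L$.

*Limit measures.* From now on put $x=L_nz$. Let $y_n$ and $y$ have coefficients $(a_n,b_n)$ and $(a,b)$, with maxima $Y_n$ and $Y$. The continuity equation is
$$z\,\partial_z\rho=L_n\,\partial_\theta[(z-y_n)\rho].$$
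Every weak limit thus has the form $\tilde\nu_z\,dz$, with $\partial_\theta[(z-y)\tilde\nu_z]=0$ for almost every $z$. For $z>Y$ this forces the density proportional to $1/(z-y)$. For $z<Y$ it forces $\tilde\nu_z$ to be supported on $\{y=z\}$.

If $a=0$, the mean of $\cos2\theta$ is zero for $z>1$ and at most $\sqrt{1-z^2}$ for $z<1$. This proves the last claim.

*Capture on the main branch.* Let $a>0$, and let $\psi_n$ be the maximum point of $y_n$. Choose $\theta_1>\psi$ with $y'<0$ on $(\psi,\theta_1]$. Choose $z_1<z_2<Y$ with $z_1>\max_{[\theta_1,2\pi]}y$, and $\iota>0$ with $y>z_2$ on $[\psi,\psi+\iota]$.

Time increases as $z$ decreases, and the velocity is $L_n(z-y_n)/z$. For $z<Y_n$ the arc $I_n=[0,\psi_n]$ is forward invariant. Call an orbit *bad* if it is outside $I_n$ at $z=z_1$.

For $z\ge z_1$, an orbit in $[\theta_1,2\pi]$ reaches $I_n$ while $z$ drops by $O(1/L_n)$. So does an orbit in $[\psi_n,\psi+\iota]$, if $z\le z_2$. Hence, for $z_1+O(1/L_n)\le z<Y_n$, a bad orbit stays in $(\psi_n,\theta_1)$, where $y_n'<0$. For the part of this range below $z_2$, it stays where $y_n'\le-c$. Thus $J$ grows by a factor at least $e^{cL_n}$ between $Y_n$ and $z_1$.

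On the other hand, (7) gives $J\ge(1-Y_n/z)^2$ for $z>Y_n$, and $|d\log J/dz|\le CL_n$ near $Y$. So $J\ge e^{-o(L_n)}$ at $z=Y_n$. Since $\mathsf EJ=1$, the fraction of bad orbits tends to zero.

As $z_1$ can be arbitrarily close to $Y$, we get $\tilde\nu_z=\nu_z$ for almost every $z$. The tail bound allows us to integrate over $z$. ∎

### 3.5. Solution of the self-consistent equations

**Proposition 2.** *For $(\varepsilon,\gamma)\in\mathcal D$, Eqs. (4) have a solution with $A,B>0$.*

*Proof.* Put $V_1=\varepsilon g_0F_1/A-1$ and $V_2=\gamma g_0F_2/B-1$. By (6) and the $C^1$ property, both extend continuously to the closed quadrant. Also $V_1<0$ on $B=0$ and $V_2<0$ on $A=0$.

Let $V_m^\infty(k)$ be the same expressions with $F_m^\infty$. By Proposition 1, $V_1^\infty$ decreases and $V_2^\infty$ increases. By the definition of $\mathcal D$, both are positive at some $k_*$. Choose $k_-<k_*<k_+$ with $V_2^\infty(k_-)<0$ and $V_1^\infty(k_+)<0$.

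For large $L$, Lemma 2 gives the following signs on four consecutive parts of the boundary of the triangle $A,B\ge0$, $A+B\le L$. Here $k=A/B$.

1. On $B=0$, and on the hypotenuse for $k\ge k_+$, we have $V_1<0$.
2. On the hypotenuse for $k_*\le k\le k_+$, we have $V_2>0$.
3. On the hypotenuse for $k_-\le k\le k_*$, we have $V_1>0$.
4. On the hypotenuse for $k\le k_-$, and on $A=0$, we have $V_2<0$.

Identify these parts with the sides of a square. The Poincaré–Miranda theorem gives a common zero of $V_1$ and $V_2$. It cannot lie on either axis. ∎

## 4. Instability of the incoherent state

Fix a solution $(A,B)$ of (4). We now remove the error in (3). No stability property of the self-similar state is needed.

### 4.1. Volterra form of the equations

As in [5,6], use Fourier variables
$$u_j(\tau,s)=\int e^{ij\theta+i\omega\tau}d\mu_s-\delta_{j0}\,\hat g(\tau).$$
For any field $f$ and initial time $t_*$, Duhamel's formula for $e^{im\theta}$ gives
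$$Z_m(t)=u_m\big(m(t-t_*),t_*\big)+(G_m*f_m)(t)+\mathcal B_m(f,u)(t).\tag{8}$$
Here $G_m(\tau)=\frac m2\hat g(m\tau)\mathbf 1_{\tau>0}$, and
$$\mathcal B_m(f,u)(t)=\frac m2\sum_l\int_{t_*}^t\big[f_l(s)u_{m-l}-\overline{f_l(s)}\,u_{m+l}\big]\big(m(t-s),s\big)\,ds .$$
Minkowski's inequality gives
$$\|\mathcal B(f,u)\|_{L^2(t_*,t)}\le C\int_{t_*}^t|f(s)|\max_{|j|\le4}\|u_j(\cdot,s)\|_{L^2(0,2(t-t_*))}\,ds.\tag{9}$$

In the closed right half-plane, the Laplace transform of $K_mG_m$ has real part at most $K_m/K_{\rm lin}<1$. By the Paley–Wiener theorem [11, Ch. 2],
$$R_m=(1-K_mG_m*)^{-1}=1+\varrho_m*,\qquad\varrho_m\in L^1(\mathbb R_+).$$
Its total mass is $D_m=1+\int\varrho_m=(1-K_m/K_{\rm lin})^{-1}$. We write $K,R,D,G$ for the corresponding diagonal operators.

### 4.2. Response to a change of the field

For $\beta\in(0,1)$, let $\mathcal X$ be the space of functions $h:(-\infty,-t_0]\to\mathbb R^2$ with finite norm
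$$\|h\|=\sup_{t\le-t_0}|t|^{1/2+\beta}\|h\|_{L^2(-\infty,t)} .$$
Dyadic summation gives $\|h\|_{L^1(-\infty,t)}\le C|t|^{-\beta}\|h\|$.

Let $f=f^0+h$ with $\|h\|\le1$. Below, $o(1)$ refers to $t_0\to\infty$ and is uniform in $h$ and in $s\le t\le-t_0$. The symbol $\|\cdot\|_2$ denotes the norm of $L^2(d\omega)$.

Put $p_j[f](t,\omega)=\mathsf Ee^{ij\theta_t}$. Its derivative in a direction $w$, which may be complex, is
$$p_j'[f]w=\sum_{l=1,2}\int_{-\infty}^t\big(w_l\kappa_{j,l}-\bar w_l\kappa_{j,-l}\big)ds,\qquad\kappa_{j,l}=\frac j2\,\mathsf E\Big[e^{ij\theta_t-il\theta_s}\frac{J_t}{J_s}\Big].$$
Let $r_{j,l}=\kappa_{j,l}-\frac j2\delta_{jl}e^{ij\omega(t-s)}$ be the deviation from free rotation.

**Lemma 3.** *For $1\le|j|\le4$ and $1\le|l|\le2$,*
$$\|r[f^0]\|_2\le C|t|^{-1/2},\qquad\|\kappa[f]-\kappa[f^0]\|_2\le o(1)\,|t|^{-1/2}.$$

*Proof.* Let $x_0\le1$. By Lemma 1, the region $|\omega t|\le x_0$ contributes at most $Cx_0^{1/4}|t|^{-1/2}$ to either norm. For $|\omega t|\ge1$, Eq. (2) gives $r[f^0]=O(1/|\omega t|)$. This proves the first bound.

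For $|\omega t|\ge x_0$, with constants depending on $x_0$,
$$|\kappa[f]-\kappa[f^0]|\le C(\|\zeta_t\|_{C^1}+\|\zeta_s\|_{C^1}).$$
By (2), $Q_s=-\sum_lh_l(s)\sin l(\alpha+\omega s)+O(|h(s)|/|\omega s|)$ in $C^2$. Gronwall's inequality applied to (5) then gives
$$\|\zeta_s\|_{C^1}\le Cn(s)+C\int_{-\infty}^s|h(s')|\,n(s')\,ds',$$
where
$$n(s)=\sum_l\Big|\int_{-\infty}^sh_l(s')e^{il\omega s'}ds'\Big|+\frac{\|h\|_{L^1(-\infty,s)}}{|\omega s|}.$$
By Plancherel's theorem, $n(s)$ has $L^2$ norm at most $C|t|^{-1/2-\beta}$ on $|\omega t|\ge x_0$, for all $s\le t$. By Minkowski's inequality the same holds for $\|\zeta_s\|_{C^1}$. Take $x_0$ small and then $t_0$ large. ∎

Treating the free part of $\kappa$ by Plancherel's theorem, we obtain
$$\|p_j'[f]w\,(t)\|_2\le C\|w\|_{L^2(-\infty,t)}+C|t|^{-1/2}\|w\|_{L^1(-\infty,t)}.\tag{10}$$
Integrating (10) along the segment from $f^0$ to $f$, and using (2), gives
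$$\|p_j[f]-p_j[f^0]\|_2\le C|t|^{-1/2-\beta},\qquad\|p_j[f]\|_2\le C|t|^{-1/2}.\tag{11}$$

In the present setting $u_0=0$, and $u_j$ is the Fourier transform of $gp_j$ for $j\ne0$. We may let $t_*\to-\infty$ in (8), obtaining
$$Z[f]=G*f+\mathcal N[f],\qquad\mathcal N[f]=\mathcal B(f,u[f]).$$
The function $Z[f]$ is real, by the symmetry $(\theta,\omega)\to(-\theta,-\omega)$. For $w\in\mathcal X$, bilinearity gives
$$(\mathcal N'[f]-\mathcal N'[f^0])w=\mathcal B(w,u[f]-u[f^0])+\mathcal B(h,u'[f]w)+\mathcal B\big(f^0,(u'[f]-u'[f^0])w\big).$$
By (9)–(11), the first two terms have norm at most $Ct_0^{-\beta}\|w\|$. By (9) and Lemma 3, the third has norm $o(1)\|w\|$. Thus
$$\|\mathcal N'[f]-\mathcal N'[f^0]\|_{\mathcal X\to\mathcal X}=o(1).\tag{12}$$

### 4.3. Linearization at the self-similar field

For $f^0$, the kernel $r$ depends only on $x=\omega|t|$ and $\sigma=s/t>1$. Therefore
$$\mathcal N'[f^0]w(t)=\int_1^\infty M_t(\sigma)w(\sigma t)\,d\sigma,\qquad(M_t)_{ml}=\int g\Big(\frac x{|t|}\Big)(r_{m,l}-r_{m,-l})\,dx .$$

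For $|x|\le1$ we have $|r|\le C|x|^{-1/4}$. For $|x|\ge1$, Eq. (2) writes $r$ as $O(x^{-2})$ plus finitely many terms $c(\sigma)e^{inx(\sigma-1)}/x$, with $c$ bounded. Since $g$ is even, such a term contributes
$$2ic(\sigma)\int_1^\infty g(x/|t|)\,\frac{\sin nx(\sigma-1)}x\,dx .$$
Since $g$ is monotone, Dirichlet's test shows that this is uniformly bounded and converges as $t\to-\infty$. So $M_t(\sigma)$ is bounded and has a pointwise limit $M(\sigma)$. Define
$$\mathcal Mw(t)=\int_1^\infty M(\sigma)w(\sigma t)\,d\sigma .$$

For any bounded $\phi$, the Cauchy–Schwarz inequality gives
$$\Big|\int_1^\infty\phi(\sigma)w(\sigma t)d\sigma\Big|\le\frac{\|w\|}{|t|^{1+\beta}}\sum_{n\ge0}2^{-n(1/2+\beta)}\|\phi\|_{L^2(2^n,2^{n+1})}.\tag{13}$$
With $\phi=M_t-M$, dominated convergence yields $\|\mathcal N'[f^0]-\mathcal M\|=o(1)$.

Next extend $M$ by zero to $\sigma<1$, and apply (13) to $\phi=\lambda^{-1}M(\cdot/\lambda)-M$ with $\lambda=1+\tau/|t|$. For each fixed $\tau>0$, continuity of dilations in $L^2$ gives
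$$|\mathcal Mw(t-\tau)-\mathcal Mw(t)|\le o(1)\,|t|^{-1-\beta}\|w\|.$$
The factor $o(1)$ is bounded uniformly in $\tau$. Integrating against $\varrho_m(\tau)$, and using that $R$ is bounded on $\mathcal X$, we conclude that
$$\|RK\mathcal N'[f^0]-DK\mathcal M\|=o(1).\tag{14}$$

We now choose $\beta$. The function
$$\det\Big(1-DK\int_1^\infty M(\sigma)\sigma^{-1-\lambda}d\sigma\Big)$$
is analytic for $\operatorname{Re}\lambda>0$ and tends to $1$ along vertical lines. Its zeros are therefore countable. Take $\beta\in(0,1)$ such that no zero has real part $\beta$.

Regard $|t|^{1+\beta}w(t)$ as a function of $-\log|t|$. The norm of $\mathcal X$ is then equivalent to the supremum of $L^2$ norms over unit intervals, and $\mathcal M$ is convolution with an integrable kernel. By Wiener's lemma [11, Ch. 2], $1-DK\mathcal M$ has an inverse on the whole line, equal to the identity plus an integrable convolution.

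Extend a function in $\mathcal X$ by zero, apply this inverse, and restrict to $t\le-t_0$. Since $\mathcal M$ involves only the past, this defines a right inverse $S$ of $1-DK\mathcal M$ on $\mathcal X$. Its norm is bounded independently of $t_0$.

### 4.4. Proof of Theorem 1

Let $\mathcal E=KZ[f^0]-f^0$. By (3) and (4), $\|\mathcal E\|\le Ct_0^{\beta-1}$. The equation $f=KZ[f]$ is equivalent to
$$(1-DK\mathcal M)h=\mathcal R(h)+R\mathcal E,\qquad\mathcal R(h)=RK\big(\mathcal N[f^0+h]-\mathcal N[f^0]\big)-DK\mathcal Mh .$$
We have $\mathcal R(0)=0$. By (12) and (14), $\mathcal R$ has Lipschitz constant $o(1)$ on the unit ball. For large $t_0$, the map $h\mapsto S(\mathcal R(h)+R\mathcal E)$ is therefore a contraction of that ball.

At its fixed point, let $\mu_t$ be the law of $(\theta_t,\omega)$, with $\alpha$ uniform and $\omega$ distributed according to $g$. This is a self-consistent solution, and it continues to all later times because the interaction is Lipschitz. The bound $\|h\|\le1$ is the first estimate of the theorem.

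The entropy is $H(\mu_t)=-\int g\,\mathsf E\log J_t\,d\omega$. For $\omega\ne0$ we have $\log J_t\to0$ as $t\to-\infty$, and $|\log J_t|\le C(1+\log_+(1/|\omega t|))$. So $H(\mu_t)\to0$ by dominated convergence. Finally, $\frac d{dt}\log J_t=-\sum_llf_l\cos l\theta_t$ gives
$$H(\mu_t)=\int_{-\infty}^t\Big(\frac{f_1^2}\varepsilon+\frac{2f_2^2}\gamma\Big)ds=\frac{H_*}{|t|}+O(|t|^{-1-\beta}).\qquad∎$$

## 5. Lifetime of the incoherent state

Choose $t_1\le-t_0$ at which the solution of Theorem 1 has $Z_1(t_1)\ne0$, and let $\delta\le|Z_1(t_1)|/2$. The initial measure $\mu_{t_1-T}$ has $\tau_\delta\le T$ and entropy $(H_*+o(1))/T$. This proves the upper bound in Theorem 2(a).

### 5.1. Escape cannot be faster

The next lemma applies to arbitrary measures, including empirical ones.

**Lemma 4.** *Let $0<\varepsilon,\gamma<K_{\rm lin}$ and $\delta>0$. There is $\eta>0$ such that, for $T\ge1$, the condition*
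$$\max_{0\le j\le4}\|u_j(\cdot,0)\|_{L^2(-6T,6T)}\le\eta/\sqrt T$$
*implies $\tau_\delta>T$.*

*Proof.* Consider the operator $\phi\mapsto\int_0^{2T}\phi(\tau)e^{i\omega\tau}d\tau$ from $L^2(0,2T)$ to $L^2(\mu_0)$. Its Gram kernel is $\hat g+u_0$, so its squared norm is at most $2\pi g_0+2\eta$.

Write $\theta_s=\theta_0+\omega s+\xi_s$ and $E(t)=\sqrt T\|f\|_{L^2(0,t)}$, so that $\|f\|_{L^1(0,t)}\le E(t)$. From (1),
$$|\xi_s|\le\sum_l\Big|\int_0^sf_le^{-il\omega s'}ds'\Big|+C\int_0^s|f||\xi|\,ds'.$$
While $E\le1$, the operator bound and Gronwall's inequality give $\|\xi_s\|_{L^2(\mu_0)}\le CE(s)/\sqrt T$. Moreover,
$$u_j(\tau,s)=u_j(\tau+js,0)+\int e^{ij(\theta_0+\omega s)}(e^{ij\xi_s}-1)e^{i\omega\tau}d\mu_0 .$$
The adjoint operator bound now gives $\|u_j(\cdot,s)\|_{L^2(0,2T)}\le(\eta+CE(s))/\sqrt T$.

Insert this in (8) and (9), and apply the resolvent $R$. The result is $E\le C\eta+CE(\eta+E)$. For small $\eta$, continuity gives $E(T)\le C\eta$. Consequently $|Z_m(t)-u_m(mt,0)|\le C\eta$ on $[0,T]$.

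It remains to bound $u_m(\tau,0)$ pointwise. We have
$$|u_m(\tau+\vartheta,0)-u_m(\tau,0)|^2\le2-2\hat g(\vartheta)+2|u_0(\vartheta,0)|.$$
Average over $0\le\vartheta\le\vartheta_0$. Taking $\vartheta_0$ small and then $\eta$ small gives $|u_m(\tau,0)|<\delta/2$ on $[0,2T]$. ∎

If $\mu_0$ has marginal $g$, then $u_0=0$, and the Plancherel and Pinsker inequalities give $\|u_j\|_{L^2}^2\le4\pi g_0H(\mu_0)$. This proves the lower bound in Theorem 2(a).

For independent samples from $\mu_*$, we use Talagrand's inequality in Bousquet's form [12]. If $\mathcal S$ is a countable supremum of sums of $N$ independent, identically distributed centred variables, each bounded by $b$ and of variance at most $v$, then
$$\mathbb P(\mathcal S\ge\mathbb E\mathcal S+r)\le\exp\Big(-\frac{r^2}{2Nv+4b\,\mathbb E\mathcal S+2br/3}\Big).$$
Apply it to $\mathcal S=N\|u_j(\cdot,0)\|_{L^2(-6T,6T)}$, written as a supremum over unit test functions. Here $b\le C\sqrt T$, $v\le2\pi g_0$ and $\mathbb E\mathcal S\le\sqrt{12TN}$.

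Take $r=\eta N/(2\sqrt T)$. For $T\le c\sqrt N$ we have $\mathbb E\mathcal S\le r$, so the hypothesis of Lemma 4 fails with probability at most $5e^{-cN/T}$. This proves the upper bound in Theorem 2(b), after decreasing $c$.

### 5.2. Escape of finite ensembles

Let $\mathbb Q$ be the law of $N$ independent samples from $\mu_{t_*}$, where $t_*=t_1-T$. We show that $\mathbb Q(\tau_\delta\le T)\to1$, uniformly for $T_0\le T\le N^q$.

Let $f$ be the field of Theorem 1, and $f+w$ the field of the finite ensemble. Put $\mathcal W(t)=\|w\|_{L^2(t_*,t)}$. Compare each oscillator with the one that has the same initial data and is driven by $f$. These reference oscillators are independent.

Since $\int_{t_*}^{t_1}|f|\le C\log T$, we have $J_t/J_s\le T^C$. By Gronwall's inequality, each phase difference is at most $T^C\mathcal W$, and it differs from its linearization in $w$ by at most $T^C\mathcal W^2$.

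Consider the empirical averages, over the reference oscillators, of $e^{im\theta_t}$ and of $\frac m2e^{im\theta_t-il\theta_s}J_t/J_s$. Their means are $Z_m(t)$ and $\int g\kappa_{m,l}\,d\omega$. By Chebyshev's inequality, with probability at least $1-T^CN^{-1/2}$ they are within $N^{-1/4}$ of their means in $L^2(dt)$ and $L^2(dt\,ds)$ respectively. On this event,
$$w=K\big[G*w+\mathcal B(w,u[f])+\mathcal B(f,u'[f]w)\big]+e,$$
where
$$\|e\|_{L^2(t_*,t)}\le CN^{-1/4}(1+\mathcal W)+T^C\mathcal W^2 .$$

Put $\mathcal U(t)=|t|^{-1/2}\|w\|_{L^1(t_*,t)}$. Applying $R$ and using (9)–(11) gives
$$\mathcal W(t)\le C\|e\|_{L^2(t_*,t)}+C\mathcal U(t)+C\int_{t_*}^t|f|\,(\mathcal W+\mathcal U)\,ds.\tag{15}$$

Divide $[t_*,t_1]$ into $O(\log T)$ intervals, on each of which $\int(|f|+1/|s|)\,ds$ is at most a small constant $\vartheta$. On an interval starting at $s_k$,
$$\mathcal U(t)\le2\,\mathcal U(s_k)+C\sqrt\vartheta\,\mathcal W(t).$$
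The contribution of the current interval to (15) can thus be absorbed on the left. The sum of $\|e\|$, $\mathcal W$, $\mathcal U$ and the integral in (15), with $\|e\|$ taken up to the final time considered, grows by at most a constant factor per interval. Hence
$$\mathcal W\le T^C\big[N^{-1/4}(1+\mathcal W)+\mathcal W^2\big].$$

For small $q$, continuity from $\mathcal W(t_*)=0$ gives $\mathcal W(t_1)\le2T^CN^{-1/4}$. All phase differences are then $o(1)$. The law of large numbers at time $t_1$ proves the claim about $\mathbb Q$.

The relative entropy of $\mathbb Q$ with respect to $\mathbb P$ is $NH(\mu_{t_*})$. The standard entropy inequality gives
$$-\log\mathbb P(\tau_\delta\le T)\le\frac{NH(\mu_{t_*})+\log2}{\mathbb Q(\tau_\delta\le T)}\le\frac{2H_*N}T$$
for large $T_0$ and $N_0$. This completes the proof of Theorem 2. ∎

## 6. Conclusion

The results add the following to the picture of [3].

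1. The line $L_2$ is the slow-growth limit of a family of self-similar states. It is elementary and meets $\varepsilon=K_{\rm lin}$ at $\gamma=K_{\rm lin}/2$.
2. Everywhere between $L_2$ and the linear threshold, incoherence is nonlinearly unstable in the infinite system.
3. The entropy barrier against escape within time $T$ is of order $1/T$. It vanishes as $T\to\infty$, and it determines the probability of early escape in finite ensembles.

Several questions remain open. We prove escape to a level $\delta$ independent of the initial perturbation, but not convergence to a particular synchronous state. We do not decide stability below $L_2$.

Theorem 2(b) also does not determine the typical lifetime, so it neither proves nor refutes the exponent $0.7$. It does suggest a conjecture. If about $T$ frequency bands of width $1/T$ can nucleate independently, escape becomes likely when $Te^{-cN/T}\approx1$, that is, at $T\asymp N/\log N$.

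## Appendix. The line $L_2$ in closed form

Let $a,b>0$, and put $c=\cos\psi$, $s=\sin\psi$ and $d=1-2c^2$. The condition $y'(\psi)=0$ reads $k=2d/c$. Let $X$ and $X_2$ be the means of $\cos\theta$ and $\cos2\theta$ under $\nu_x$. Both are even in $x$.

For locked oscillators with $x>0$,
$$x=x_l=b\sqrt{1-X^2}\,(k+2X),\qquad X_2=2X^2-1,\qquad c<X<1 .$$

For rotating oscillators we use a Fejér–Riesz factorization. For $0<q<1$ put
$$P(z)=1-\lambda z+iqz^2,\qquad\lambda=\frac{kq(q-i)}{1-q^2}.$$
Direct expansion gives $\frac b{2q}|P(e^{i\theta})|^2=x-y(\theta)$, with $x=\frac b{2q}(1+q^2+|\lambda|^2)$.

For small $q$, $P$ has no zero in the closed unit disc. This persists until $x$ first reaches $Y$, which happens before $q=1$ because $|\lambda|\to\infty$. In this range Cauchy's theorem gives $\int\bar zP\,d\nu_x=0$, where $z=e^{i\theta}$. That is, $\langle\bar z\rangle-\lambda+iq\langle z\rangle=0$, whose solution has $X=2kq^2/(1-q^2)^2$.

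As $x\downarrow Y$, the measure $\nu_x$ concentrates at $\psi$, so $X\to c$. Eliminating $q$, and using $\int y'\,d\nu_x=0$, we find
$$x=x_d=b\sqrt{1+\frac k{2X}}\Big(1+\frac{kX}2\Big),\qquad X_2=-\frac{kX}2,\qquad0<X<c .$$

Integration by parts now gives
$$F_1^\infty=2\int_0^cx_d\,dX+2\int_c^1x_l\,dX,\qquad F_2^\infty=2\int_{-d}^1x_l\,dX_2-2\int_{-d}^0x_d\,dX_2.\tag{A.1}$$
The integral of $x_d\,dX$ is evaluated by substituting $X=\frac k2\sinh^2\eta'$. The second formula then follows most easily from the identity $aF_1^\infty+2bF_2^\infty=\int_{-\psi}^\psi y'^2d\theta$. With $\eta=\operatorname{artanh}(c/s)$,
$$\begin{aligned}\frac{F_1^\infty}a&=\psi+\Big(1-\frac{k^2}{16}\Big)\eta+\frac s{4c}+\frac{4s(1+2c^2)}{3k},\\ \frac{F_2^\infty}b&=2\psi-\frac{k^2}2\Big(1-\frac{k^2}{16}\Big)\eta+\frac{ks}4\Big(\frac{26-20c^2}3-\frac1{c^2}\Big).\end{aligned}\tag{A.2}$$
The limits in Proposition 1 follow from $c\to1/\sqrt2$ as $k\to0$, and from $\eta=c+\frac56c^3+O(c^5)$ as $k\to\infty$.

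For monotonicity, differentiate (A.1) in $k$. The endpoint terms cancel, because $x_l=x_d=Y$ at the junction.

At fixed $X$, the ratio $x_l/a$ decreases in $k$. So does $x_d/a$, since $kX<2$ gives
$$2\,\partial_k\log\frac{x_d}a=\frac1{2X+k}-\frac4{k(2+kX)}<0 .$$
Thus $F_1^\infty/a$ is strictly decreasing.

At fixed $X_2=-w$ we have $x_d/b=(1+w)\sqrt{1+k^2/(4w)}$. Therefore
$$\frac{\partial}{\partial k}\frac{F_2^\infty}b=\frac83s^3-\int_0^d\frac{k(1+w)\,dw}{\sqrt{w(4w+k^2)}}\ge\frac23\Big[4s^3-\sqrt d\,(3+d)\Big].$$
The bracket is positive, because $16s^6-d(3+d)^2=(1-d)^2(2+d)>0$. This proves Proposition 1. ∎

## References

1. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence*, Springer, 1984.
2. M. Komarov, A. Pikovsky, Multiplicity of singular synchronous states in the Kuramoto model of coupled oscillators, Phys. Rev. Lett. 111 (2013) 204101.
3. M. Komarov, A. Pikovsky, The Kuramoto model of coupled oscillators with a bi-harmonic coupling function, Physica D 289 (2014) 18; arXiv:1404.7292.
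4. H. Chiba, A center manifold reduction of the Kuramoto–Daido model with a phase-lag, arXiv:1609.04126.
5. B. Fernandez, D. Gérard-Varet, G. Giacomin, Landau damping in the Kuramoto model, arXiv:1410.6006.
6. H. Dietert, Stability and bifurcation for the Kuramoto model, arXiv:1411.3752.
7. T. H. Dupree, Growth of phase-space density holes, Phys. Fluids 26 (1983) 2460.
8. H. L. Berk, B. N. Breizman, M. Pekker, Nonlinear dynamics of a driven mode near marginal stability, Phys. Rev. Lett. 76 (1996) 1256.
9. Z. Lin, C. Zeng, Small BGK waves and nonlinear Landau damping, Commun. Math. Phys. 306 (2011) 291.
10. E. Ott, T. M. Antonsen, Low dimensional behavior of large systems of globally coupled oscillators, Chaos 18 (2008) 037113.
11. G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.
12. O. Bousquet, A Bennett concentration inequality and its application to suprema of empirical processes, C. R. Math. Acad. Sci. Paris 334 (2002) 495.
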